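\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ebf}{\mathbf e}
\newcommand{\pf}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\disc}{disc}

\title[Mizohata--Takeuchi and the parabola modulo 2]{Power loss for the Mizohata--Takeuchi estimate from the parabola modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

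\begin{document}

\begin{abstract}
Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang recently showed that the local Mizohata--Takeuchi estimate fails by a power of the radius on every $C^{2,\beta}$ hypersurface whose second fundamental form does not vanish identically. We give a shorter proof, with an explicit exponent. The counterexample comes from the congruence $(a+b)^2\equiv a^2+b^2 \pmod 2$ in rings of algebraic integers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
\textbf{Background.} The Mizohata--Takeuchi conjecture asks whether weighted $L^2$ norms of a Fourier extension operator are controlled by line integrals of the weight. It arose from work of Mizohata and Takeuchi on Schr\"odinger-type equations, took its present form in \cite{BRV}, and would follow from a stronger conjecture going back to Stein \cite{Stein}.

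Let $\Sigma\subseteq\R^{d+1}$, $d\ge1$, be a $C^2$ hypersurface with surface measure $\sigma$. With $e(s)=e^{2\pi is}$, put
\[
    \Ec_\Sigma f(z)=\int_\Sigma f(\omega)e(z\cdot\omega)\,\dd\sigma(\omega),
    \qquad
    \norm{Xw}_{L^\infty}=\sup_\ell\int_\ell w,
\]
where $\ell$ runs over all affine lines in $\R^{d+1}$. The \textit{local Mizohata--Takeuchi constant} is
\[
    \Cc_\Sigma(R)=\sup_{f,w}\frac{\int|\Ec_\Sigma f|^2w}{\norm{f}_{L^2(\Sigma)}^2\norm{Xw}_{L^\infty}},
\]
the supremum being over nonzero $f\in L^2(\Sigma)$ and nonzero weights $w\ge0$ supported in the ball of radius $R$ about the origin.

\begin{conjecture}[Local Mizohata--Takeuchi conjecture]\label{conj:MT}
For each $\varepsilon>0$, the bound $\Cc_\Sigma(R)\lesssim_{\Sigma,\varepsilon}R^\varepsilon$ holds for all $R\ge1$.
\end{conjecture}

\vspace{.3cm}
\noindent
\textbf{Failure of Conjecture \ref{conj:MT}.} For compact strictly convex patches of nonzero Gaussian curvature, Carbery, Iliopoulou and Wang \cite{CIW} proved that $\Cc_\Sigma(R)\lesssim_\varepsilon R^{d/(d+2)+\varepsilon}$. Cairo \cite{Cairo} showed that a logarithmic loss occurs on every non-flat $C^2$ hypersurface; further examples for the paraboloid are in \cite{BKNO}. Cairo and Zhang \cite{CZ} obtained a power loss on certain $C^k$ hypersurfaces, and Gottlieb Fenves \cite{Fenves} on generic ones. Finally, Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite[Theorem~1.3]{CFKOZZ} obtained a power loss on every curved $C^{2,\beta}$ hypersurface, including the paraboloid and the sphere. Here $C^{2,\beta}$ means that $\Sigma$ is locally the graph of a function with $\beta$-H\"older second derivatives. We reprove their theorem in full.

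\begin{theorem}\label{thm:main}
Let $0<\beta\le1$, and let $\Sigma$ be a $C^{2,\beta}$ hypersurface whose second fundamental form does not vanish identically. For all sufficiently large $R$,
\[
    \Cc_\Sigma(R)\gtrsim_\Sigma R^{\alpha_\beta},
    \qquad
    \alpha_\beta=\frac{\beta}{2250\,(2+\beta)}.
\]
\end{theorem}

The proof in \cite{CFKOZZ} starts from a version of Cairo's logarithmic example, placed in general position. It takes a high tensor power of this seed, rescales and thickens it, and intersects the result with the lattice of integers of a number field. Controlling the intersection requires two-sided lattice point counts in arbitrary large boxes, which are proved by Poisson summation and an analysis of the dual lattice.

None of these steps is needed here. In characteristic $2$ the parabola is an additive group with no three points on a line, so it is already a counterexample with a power gain. We lift it to a ring of algebraic integers by one identity and two short counting lemmas. The only deep result we quote is the Golod--Shafarevich theorem on class field towers. An input of the same kind is used in \cite{CFKOZZ}, and we do not know how to avoid it.

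Several ingredients are borrowed. The reduction to finite planar sets in Section~\ref{sec:transfer} is that of \cite[Proposition~3.1]{CFKOZZ}, which we reprove in a slightly streamlined form. The use of a norm bound to pass from thin strips to lines is from \cite[Section~4.4]{CFKOZZ}. The idea of working with boxes of algebraic integers in a class field tower comes from OpenAI's disproof of the unit distance conjecture (see \cite{Alon}) and from \cite{BSSZ}. Pohoata \cite{Pohoata} amplified congruence conditions along towers using completely split odd primes, and according to \cite{CFKOZZ} an early version of their argument also used prescribed splitting. The parabola in characteristic $2$ is a classical example in finite geometry \cite[Chapter~8]{Hirschfeld}, and ruling out collinear triples by reduction to a parabola modulo a prime is a device of Erd\H{o}s (see \cite{Roth}). What is new here, as far as we know, is the use of characteristic $2$ for this problem and the resulting construction in Section~\ref{sec:arithmetic}.

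\vspace{.3cm}
\noindent
\textbf{Outline of the paper.} Section~\ref{sec:outline} explains the idea. Section~\ref{sec:transfer} bounds $\Cc_\Sigma$ from below in terms of a sumset, Section~\ref{sec:arithmetic} constructs sets for which that sumset is small, and Section~\ref{sec:main} combines the two. The number fields are supplied in Appendix~\ref{app:fields}.

\vspace{.3cm}
\noindent
\textbf{Notation.} The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ have their usual meaning, and $\#A$ is the size of $A$. Throughout, $P(a)=(a,a^2)$. A \textit{$\delta$-strip} is a set $\{(b,\tau)\in\R^2:\tau-sb\in I\}$, where $s\in\R$ and $I$ is a closed interval of length $\delta$.

\section{Outline of the argument}\label{sec:outline}

This section is motivation only; the proofs do not depend on it.

\begin{enumerate}[label=(\arabic*),itemsep=.2cm]
\item \underline{\textit{Reduction to a sumset problem.}} It is enough to find bounded sets $A\subseteq\R$ and $B\subseteq\R^2$, with $A$ separated by $H^{-1}$ and at most $L$ points of $B$ in any $H^{-1}$-strip, such that
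\begin{equation}\label{eq:ratio}
    \frac{\#A\,\#B}{L\,\#(P(A)+B)}
\end{equation}
exceeds a fixed power of $H$ (Proposition~\ref{prop:transfer}).

\item \underline{\textit{The example in characteristic $2$.}} Replace $\R$ by the field $\F_{2^k}$ and strips by lines. Take $A=\F_{2^k}$ and $B=P(A)$. Squaring is additive, so $P(A)+B=B$. A line meets $B$ at most twice, so \eqref{eq:ratio} equals $2^{k-1}$.

\item \underline{\textit{Lifting to the real line.}} Let $\Oc\subseteq\R$ be the ring of integers of a field of degree $k$. We take $B$ to consist of points $(b,b^2+2y)$, where $b$ runs through distinct residues modulo $2$ and $y$ through a large box in $\Oc$. The identity
\begin{equation}\label{eq:identity}
    P(a)+(b,\,b^2+2y)=\bigl(a+b,\ (a+b)^2+2(y-ab)\bigr)
\end{equation}
keeps $P(A)+B$ small. Reduction modulo $2$ shows that a non-vertical line contains few points of $B$.

\item \underline{\textit{Controlling the scale.}} In a class field tower, all conjugates of all the numbers involved can be bounded independently of $k$. Those that are nonzero then have absolute value at least $2^{-O(k)}$. So we may take $H=2^{O(k)}$, and a gain exponential in $k$ is a power of $H$.
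\end{enumerate}

\section{Transfer to the hypersurface}\label{sec:transfer}

We begin with Step (1).

\begin{prop}\label{prop:transfer}
Let $\Sigma$ be as in Theorem~\ref{thm:main} and let $M\ge1$. There is a constant $\kappa=\kappa(\Sigma,M)$ with the following property. Let $H,L\ge1$, and let $A\subseteq[-M,M]$ and $B\subseteq[-M,M]^2$ be finite and nonempty. If $A$ is $H^{-1}$-separated and no $H^{-1}$-strip contains more than $L$ points of $B$, then
\[
    \Cc_\Sigma(\kappa H^{1+2/\beta})\gtrsim_{\Sigma,M}\frac{\#A\,\#B}{L\,\#(P(A)+B)}.
\]
\end{prop}

In this section implicit constants may depend on $\Sigma$ and $M$. Isometries of $\R^{d+1}$ applied to $\Sigma$ do not change $\Cc_\Sigma$. Choose a point of $\Sigma$ and a tangent direction in which the second fundamental form is nonzero, and move them to $0$ and $\ebf_1$. We may then assume that, near $0$, $\Sigma$ is the graph of a function $\phi$ of $\xi\in\R^d$ with
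\begin{equation}\label{eq:taylor}
    |\nabla\phi(\xi)|\lesssim|\xi|,
    \qquad
    \phi(s\ebf_1)=\lambda s^2+O(|s|^{2+\beta}),
    \qquad\lambda>0.
\end{equation}
For a small constant $0<c<1/2$, set
\[
    h=(c/H)^{1/\beta},\qquad \varepsilon=\frac{ch}{H},\qquad Y=\frac Hh,\qquad T=\frac{H}{\lambda h^2}.
\]
Since $\beta\le1$, we have $h\le c/H$. The cubes $Q_a=ha\ebf_1+[-\varepsilon,\varepsilon]^d$, $a\in A$, are disjoint because $2\varepsilon<h/H$.

Identify $(b,\tau)\in\R^2$ with $(b\ebf_1,\tau)\in\R^{d+1}$, and let $\Phi(\xi)=\bigl(\xi/h,\ \phi(\xi)/(\lambda h^2)\bigr)$. For $\xi\in Q_a$, \eqref{eq:taylor} gives $\phi(\xi)=\lambda h^2a^2+O(h^{2+\beta}+h\varepsilon)$, and $h^{2+\beta}=h\varepsilon=ch^2/H$. Hence $\Phi(\xi)=P(a)+O(c/H)$, with an implicit constant independent of $c$. We fix $c=c(\Sigma,M)$ so small that the cubes lie in the domain of $\phi$ and
\begin{equation}\label{eq:close}
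    \norm{\Phi(\xi)-P(a)}_\infty\le\frac1{4H}\qquad(\xi\in Q_a).
\end{equation}

Let $f=(1+|\nabla\phi|^2)^{-1/2}$ on the part of the graph above $\bigcup_aQ_a$, and $f=0$ elsewhere. For $(x,t)\in\R^d\times\R$, write $u=(x/Y,t/T)\in\R^{d+1}$. Then
\begin{equation}\label{eq:f}
    \Ec_\Sigma f(x,t)=\sum_{a\in A}\int_{Q_a}e\bigl(Hu\cdot\Phi(\xi)\bigr)\,\dd\xi,
    \qquad
    \norm f_{L^2(\Sigma)}^2\le(2\varepsilon)^d\,\#A.
\end{equation}
The weight is
\[
    w(x,t)=\chi(u)\Bigl|\sum_{\zeta\in B}e(Hu\cdot\zeta)\Bigr|^2,
    \qquad
    \chi(u)=\prod_{j=1}^{d+1}(1-|u_j|)_+.
\]
Recall that $(1-|\cdot|)_+$ has Fourier transform $\eta(y)=(\sin\pi y/\pi y)^2$, so that $\hat\chi(y)=\prod_j\eta(y_j)\ge0$.

\begin{lemma}\label{lem:lower}
We have $\displaystyle\int|\Ec_\Sigma f|^2w\gtrsim\varepsilon^dT\,\frac{(\#A\,\#B)^2}{\#(P(A)+B)}$.
\end{lemma}

\begin{proof}
Expanding both squares and integrating in $u$ gives
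\[
    \int|\Ec_\Sigma f|^2w
    =Y^dT\sum_{a,a'\in A}\ \sum_{\zeta,\zeta'\in B}\int_{Q_a}\int_{Q_{a'}}
    \hat\chi\bigl(H(\Phi(\xi)+\zeta-\Phi(\xi')-\zeta')\bigr)\,\dd\xi'\,\dd\xi.
\]
Every term is nonnegative. If $P(a)+\zeta=P(a')+\zeta'$, then by \eqref{eq:close} the argument of $\hat\chi$ lies in $[-\frac12,\frac12]^{d+1}$, where $\hat\chi\gtrsim1$. Such a quadruple therefore contributes $\gtrsim Y^dT\varepsilon^{2d}=c^d\varepsilon^dT$. By the Cauchy--Schwarz inequality, there are at least $(\#A\,\#B)^2/\#(P(A)+B)$ of them.
\end{proof}

\begin{lemma}\label{lem:xray}
We have $\norm{Xw}_{L^\infty}\lesssim TL\,\#B$.
\end{lemma}

\begin{proof}
On a line $\ell$, the element of length is at most $|\dd x_1|+\dots+|\dd x_d|+|\dd t|$. We treat the terms separately. The set $B$ is covered by $O(H)$ horizontal $H^{-1}$-strips, so $\#B\lesssim HL$. Also $YH=\lambda hHT\le\lambda T$. Since $w\le(\#B)^2$ and $w=0$ for $|x_j|\ge Y$,
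\[
    \int_\ell w\,|\dd x_j|\le2Y(\#B)^2\lesssim TL\,\#B.
\]
The $\dd t$ term vanishes if $t$ is constant on $\ell$. Otherwise, parametrise $\ell$ by $v=t/T$, so that $u_1=p-sv$ for some constants $p,s\in\R$. For $\zeta=(b,\tau)$ we then have $u\cdot\zeta=pb+v\omega_\zeta$, where $\omega_\zeta=\tau-sb$. Hence
\[
    \int_\ell w\,|\dd t|
    \le T\int_\R(1-|v|)_+\Bigl|\sum_{\zeta\in B}e(Hpb)\,e(Hv\omega_\zeta)\Bigr|^2\dd v
    \le T\sum_{\zeta,\zeta'\in B}\eta\bigl(H(\omega_\zeta-\omega_{\zeta'})\bigr).
\]
Given $\zeta$ and $n\in\Z$, the condition $H(\omega_\zeta-\omega_{\zeta'})\in[n,n+1]$ confines $\zeta'$ to an $H^{-1}$-strip, so it has at most $L$ solutions. As $\eta(y)\lesssim(1+|y|)^{-2}$, the last sum is $O(L\,\#B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The weight is supported in a ball about the origin of radius $O(Y+T)=O(H^{1+2/\beta})$. Divide the bound of Lemma~\ref{lem:lower} by the bounds in \eqref{eq:f} and Lemma~\ref{lem:xray}.
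\end{proof}

\section{Arithmetic modulo 2}\label{sec:arithmetic}

We now carry out Steps (3) and (4).

\begin{prop}\label{prop:sets}
Let $k\ge2$ be a power of $2$, and put $H=2^{225k}$ and $M=2^{152}$. There are finite nonempty sets $A\subseteq[-M,M]$ and $B\subseteq[-M,M]^2$ such that:
\begin{enumerate}[label=(\roman*)]
\item $A$ is $H^{-1}$-separated;
\item every $H^{-1}$-strip contains at most $2^{k/2}$ points of $B$;
\item $\#(P(A)+B)\le2^{-7k/10}\,\#A\,\#B$.
\end{enumerate}
\end{prop}

\subsection{The ring}

The following consequence of the Golod--Shafarevich theorem is derived in Appendix~\ref{app:fields}.

\begin{lemma}\label{lem:field}
For each power of two $k\ge2$ there is a totally real field $K\subseteq\R$ of degree $k$, with ring of integers $\Oc$, such that $\sqrt{\disc K}\le2^{7k}$ and $2\Oc$ is a product of at most $k/2$ distinct prime ideals.
\end{lemma}

Fix this field, and let $\iota_1,\dots,\iota_k\colon K\to\R$ be its embeddings, with $\iota_1$ the inclusion. Put
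\[
    \norm x=\max_j|\iota_j(x)|,\qquad \Oc[r]=\{x\in\Oc:\norm x\le r\}.
\]
Then $\norm{xy}\le\norm x\norm y$. For nonzero $x\in\Oc$, the norm $\prod_j\iota_j(x)$ is a nonzero integer, and so
\begin{equation}\label{eq:norm}
    1\le|x|\,\norm x^{k-1}\le\norm x^k.
\end{equation}
The map $\iota=(\iota_1,\dots,\iota_k)$ sends $\Oc$ to a lattice in $\R^k$ of covolume $\sqrt{\disc K}$. Thus, for a cube $Q\subseteq\R^k$ of side $s$, averaging over $z\in\R^k/\iota(\Oc)$ as in Blichfeldt's principle gives
\begin{equation}\label{eq:mean}
    \mathbb E_z\,\#\{x\in\Oc:\iota(x)\in z+Q\}=\frac{s^k}{\sqrt{\disc K}}.
\end{equation}

\subsection{Two counting lemmas}

There are $2^k$ residue classes modulo $2\Oc$. The first lemma finds bounded representatives for many of them.

\begin{lemma}\label{lem:residues}
There is a set $U\subseteq\Oc[2^{70}]$ of at least $2^{9k/10}$ elements, no two of them congruent modulo $2\Oc$.
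\end{lemma}

\begin{proof}
Let $m$ be the number of classes modulo $2\Oc$ that meet $\Oc[2^{70}]$. We claim that, for $0\le j\le70$, a set $S\subseteq\Oc$ of $\norm\cdot$-diameter less than $2^j$ has at most $m^j$ elements. For $j=0$ this follows from \eqref{eq:norm}. For $j\ge1$, a translate of $S$ by an element of $\Oc$ lies in $\Oc[2^{70}]$, so $S$ meets at most $m$ classes. The part of $S$ in one class has the form $x+2S'$, where $S'\subseteq\Oc$ has diameter less than $2^{j-1}$. The claim follows by induction.

By \eqref{eq:mean}, some open axis-parallel cube of side $2^{70}$ contains at least $2^{70k-7k}$ points of $\iota(\Oc)$. Hence $m^{70}\ge2^{63k}$, that is, $m\ge2^{9k/10}$.
\end{proof}

The second lemma provides sets that grow little when a small box is added to them.

\begin{lemma}\label{lem:folner}
For every $r>0$ there is a nonempty set $S\subseteq\Oc[32r]$ with $\#(S+\Oc[r])\le2^{k/10}\,\#S$.
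\end{lemma}

\begin{proof}
Let $S_z$ and $S_z^+$ consist of the $x\in\Oc$ with $\iota(x)$ in $z+[0,32r]^k$ and in $z+[-r,33r]^k$, respectively. Then $S_z+\Oc[r]\subseteq S_z^+$. By \eqref{eq:mean}, the mean of $\#S_z^+$ is $(17/16)^k$ times that of $\#S_z$. Since $17/16<2^{1/10}$, some $z$ satisfies $\#S_z^+<2^{k/10}\,\#S_z$; in particular $S_z$ is nonempty. Take $S=S_z-x$ for any $x\in S_z$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Take $U$ from Lemma~\ref{lem:residues}. Lemma~\ref{lem:folner} gives nonempty sets $A\subseteq\Oc[2^{75}]$ and $V\subseteq\Oc[2^{150}]$ with
\[
    \#(A+\Oc[2^{70}])\le2^{k/10}\,\#A,
    \qquad
    \#(V+\Oc[2^{145}])\le2^{k/10}\,\#V.
\]
Define
\[
    B=\{(b,\,b^2+2y):b\in U,\ y\in V\}\subseteq\Oc[2^{70}]\times\Oc[2^{152}].
\]
Then $\#B=\#U\,\#V$. Regarded as subsets of $\R$ and $\R^2$, the sets $A$ and $B$ lie in $[-M,M]$ and $[-M,M]^2$.

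\smallskip
\textit{Proof of (i).} By \eqref{eq:norm},
\begin{equation}\label{eq:gap}
    |x|\ge2^{-225(k-1)}=2^{225}H^{-1}\qquad\text{for all nonzero }x\in\Oc[2^{225}].
\end{equation}
This applies to the difference of any two distinct elements of $A$.

\smallskip
\textit{Proof of (ii).} Let $B'$ be the part of $B$ in an $H^{-1}$-strip of slope $s$. If $(b,\tau)$ and $(b,\tau')$ lie in $B'$, then $|\tau-\tau'|\le H^{-1}$, so $\tau=\tau'$ by \eqref{eq:gap}. It therefore suffices to count the first coordinates of points of $B'$.

For any three points $(b_i,\tau_i)\in B'$, consider
\[
    \delta=(b_2-b_1)(\tau_3-\tau_1)-(b_3-b_1)(\tau_2-\tau_1)\in\Oc.
\]
We have $\norm\delta\le2\cdot2^{71}\cdot2^{153}=2^{225}$. Replacing each $\tau_i$ by $\tau_i-sb_i$ does not change the real number $\delta$, so $|\delta|\le2^{72}H^{-1}$. By \eqref{eq:gap}, $\delta=0$. Since $\tau_i\equiv b_i^2$ modulo $2\Oc$, it follows that
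\[
    (b_2-b_1)(b_3-b_1)(b_3-b_2)\equiv\delta=0\pmod{2\Oc}.
\]
Thus, for each prime ideal $\pf$ dividing $2\Oc$, two of $b_1,b_2,b_3$ are congruent modulo $\pf$. In other words, the first coordinates of $B'$ occupy at most two classes modulo $\pf$. By Lemma~\ref{lem:field} and the Chinese remainder theorem, they occupy at most $2^{k/2}$ classes modulo $2\Oc$. Each class contains at most one element of $U$, so $\#B'\le2^{k/2}$.

\smallskip
\textit{Proof of (iii).} Let $a\in A$, $b\in U$ and $y\in V$. Then
\[
    P(a)+(b,\,b^2+2y)=\bigl(a+b,\ (a+b)^2+2(y-ab)\bigr)
\]
is determined by $a+b\in A+\Oc[2^{70}]$ and $y-ab\in V+\Oc[2^{145}]$. Hence
\[
    \#(P(A)+B)\le2^{k/5}\,\#A\,\#V=2^{k/5}\,\frac{\#A\,\#B}{\#U}\le2^{-7k/10}\,\#A\,\#B.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\gamma=1+2/\beta$, and let $\kappa$ be given by Proposition~\ref{prop:transfer} with $M=2^{152}$. For $R\ge\kappa\,2^{450\gamma}$, there is a power of two $k\ge2$ with
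\[
    \kappa\,2^{225k\gamma}\le R<\kappa\,2^{450k\gamma}.
\]
Apply Proposition~\ref{prop:transfer} to the sets of Proposition~\ref{prop:sets}, with $H=2^{225k}$ and $L=2^{k/2}$. As $\Cc_\Sigma$ is nondecreasing,
\[
    \Cc_\Sigma(R)\ge\Cc_\Sigma(\kappa H^\gamma)\gtrsim_\Sigma2^{7k/10-k/2}=2^{k/5}>(R/\kappa)^{1/(2250\gamma)}.
\]
Finally, $1/(2250\gamma)=\alpha_\beta$.
\end{proof}

For $C^3$ hypersurfaces we may take $\beta=1$, which gives the exponent $1/6750$. The value reported in \cite[Section~5]{CFKOZZ} is $10^{-5}$. Neither has been optimised.

\appendix
\section{The number fields}\label{app:fields}

Apart from textbook facts on discriminants and the splitting of primes \cite[Chapters~I and~III]{Neukirch}, we need the following theorem.

\begin{theorem}[Golod--Shafarevich \cite{GS}; see \cite{Roquette}]\label{thm:GS}
Let $F$ be a real quadratic field in which at least eight rational primes ramify. Then the Hilbert $2$-class field tower of $F$ is infinite. That is, $F$ has Galois extensions of arbitrarily large $2$-power degree that are unramified at all finite and infinite places.
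\end{theorem}

For a real quadratic field, the criterion in \cite{Roquette} asks that the class group have $2$-rank at least $2+2\sqrt3$. With eight ramified primes, genus theory gives $2$-rank at least $6$.

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Let $F=\Q(\sqrt\Delta)$, where
\[
    \Delta=3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot41=198\,843\,645<2^{28}.
\]
Since $\Delta\equiv5\pmod8$, the field $F$ has discriminant $\Delta$, and $2$ remains prime in $F$. Theorem~\ref{thm:GS} gives an everywhere unramified Galois extension of $F$ whose group is a $2$-group of order at least $k/2$. This group has a subgroup of index $k/2$; let $K$ be its fixed field. Then $[K:\Q]=k$.

No infinite place ramifies in $K/F$, so $K$ is totally real and we may regard it as a subfield of $\R$. No finite place ramifies either. Hence $\disc K=\Delta^{k/2}<2^{14k}$, and the prime $2$ of $F$ factors in $K$ into at most $[K:F]=k/2$ distinct prime ideals.
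\end{proof}

\end{document}
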